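\documentclass{ws-ijmpa}

\begin{document}

\title{Exact Thermodynamics of the Apparent Horizon in Lovelock Braneworlds with Bulk Matter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We construct the first law of thermodynamics on the apparent horizon of an FRW brane with Lovelock terms of any order on the brane and in the bulk, allowing bulk matter, a bulk black hole and brane-bulk energy exchange. The horizon extends into the bulk as a marginally trapped surface without shear. Its Jacobson-Myers entropy obeys an exact balance law with local temperature $1/2\pi R$, where $R$ is the areal radius, and no entropy production. When the surface closes, this law is the Clausius relation $dS=\int\delta Q/T$. We prove closure for a bulk of constant curvature, for a bulk black hole and for a flat radiating brane. The masslike function turns out to be proportional to the entropy per unit horizon radius. We use it to prove a second law, which covers the Gauss-Bonnet braneworld with induced gravity and dark radiation.
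\end{abstract}

\ccode{PACS numbers: 98.80.Cq, 04.50.-h, 04.70.Dy}

\section{Introduction}

The laws of black hole mechanics suggest that gravitational field equations have a thermodynamic meaning. \emph{Jacobson}\cite{jac} made this precise by obtaining the Einstein equation from the Clausius relation on local Rindler horizons. \emph{Cai and Kim}\cite{ck} obtained the Friedmann equations in the same way on the apparent horizon of a Friedmann-Robertson-Walker (FRW) universe. For a Randall-Sundrum (RS) brane, \emph{Cai and Cao}\cite{cc} found the entropy that this relation requires and showed that it measures the area of the horizon extended into the bulk. \emph{Sheykhi et al}\cite{swc,sw} added induced gravity and a bulk Gauss-Bonnet term. \emph{Zhu, Ren and Mo}\cite{zrm} derived the Clausius relation for that model and computed its masslike function, a notion due to \emph{Gong and Wang}.\cite{gw}

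These braneworld results assume an empty bulk of constant curvature. The case of nonzero bulk Weyl tensor was left open in Ref.~\refcite{cc}, and that of bulk matter in Ref.~\refcite{zrm}. The difficulty is that the density on the brane is then no longer a function of the horizon radius. \emph{Wu et al}\cite{wu} did write a first law for an RS brane in a nontrivial bulk. It needs an entropy production term, as in $f(R)$ gravity,\cite{egj} and its energy flux contains the time derivative of the bulk curvature.

Other developments address different situations. Gravitational and holographic entropies have been matched on stationary branes with Lovelock terms.\cite{kanai} First and second laws for dynamical entropy hold perturbatively about stationary black holes.\cite{wall,hwz} A second law for quantum-corrected screens follows from quantum focusing,\cite{be} a restricted form of which holds on branes.\cite{sm} To our knowledge, no exact Clausius relation with a geometric entropy has been given for a cosmological brane in a time-dependent bulk containing matter.

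In this paper we give one, for all Lovelock orders and without $Z_2$ symmetry. Following Ref.~\refcite{cc}, we take the entropy from a surface in the bulk. The new step is the choice of surface. We require its whole second fundamental form along one null normal to vanish. The symmetry reduces this condition to an ordinary differential equation, and the condition removes exactly the term that would otherwise be an entropy production.

Section 2 constructs the surface. Section 3 derives the first law and recovers the entropy of Refs.~\refcite{swc,zrm}. Section 4 treats a bulk black hole and a radiating brane. Section 5 discusses the masslike function and proves the second law, and Section 6 concludes.

\section{Friedmann Equation and Apparent Horizon in the Bulk}

Consider an $n$-brane, $n\ge3$, in an $(n+2)$-dimensional bulk, with action
\begin{equation}
I=\frac1{16\pi G}\bigg[\int\!\sqrt{-g}\sum_{0\le 2j\le n+1}\!\!\alpha_j\mathcal L_j
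+\int\!\sqrt{-\tilde g}\sum_{2\le 2j\le n}\!\tilde\alpha_j\tilde{\mathcal L}_j\bigg]+I_{\rm boundary}+I_{\rm matter}.
\end{equation}
Here $\mathcal L_j=2^{-j}\delta^{A_1\cdots A_{2j}}_{B_1\cdots B_{2j}}R^{B_1B_2}_{A_1A_2}\cdots R^{B_{2j-1}B_{2j}}_{A_{2j-1}A_{2j}}$, tildes mark brane objects, and $I_{\rm boundary}$ is the Myers term\cite{myers} on each side. The brane tension is included in the density $\rho$ and pressure $p$. The couplings enter through
\begin{equation}
h(x)=\sum_j\frac{(n-1)!\,\alpha_j}{(n+1-2j)!}\,x^j,\qquad
\tilde h(x)=\sum_j\frac{(n-2)!\,\tilde\alpha_j}{(n-2j)!}\,x^j .
\end{equation}
The model of Refs.~\refcite{swc,zrm} is
\begin{equation}
n=3,\qquad G=G_5,\qquad h=-\Lambda/6+x+2\alpha x^2,\qquad \tilde h=(G_5/G_4)\,x .\label{model}
\end{equation}

On each side of the brane we take the general metric with the FRW symmetry,
\begin{equation}
ds^2=g_2+a^2\,(d\chi^2+s^2d\Omega_{n-1}^2).
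\end{equation}
Here $g_2$ is a two-dimensional Lorentzian metric with Gaussian curvature $\mathcal K$, $a$ is a function on this base, and $s=\sin\chi,\chi,\sinh\chi$ for $k=1,0,-1$. Put $C=ds/d\chi$, $R=as$ and
\begin{equation}
\Phi=\frac{k-(\nabla a)^2}{a^2},\qquad q=-\frac{\nabla\nabla a}{a}-\Phi g_2,\qquad c=\mathcal K-\Phi .
\end{equation}
Unless another argument is shown, $h,h',h''$ are evaluated at $\Phi$.

The Riemann tensor is that of constant curvature $\Phi$ plus a remainder, with components $c$ in the base plane and $q$ in the mixed planes. Every component of the remainder has an upper base index. The expansion of the Lovelock tensor in the remainder therefore stops at second order, and gives the known equations\cite{mwr}
\begin{eqnarray}
8\pi G\,T|_{\rm base}&=&nh'\,(q-g_2\,{\rm tr}\,q)-\tfrac12n(n+1)h\,g_2,\label{eq2}\\
8\pi G\,T(\hat\chi,\hat\chi)&=&-\tfrac12n(n+1)h-h'[c+(n-1)\,{\rm tr}\,q]-2h''\det(g_2^{-1}q),
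\end{eqnarray}
where $\hat\chi=a^{-1}\partial_\chi$. Let $(u,e)$ be an orthonormal frame of the base, labelled $0,1$, with $u$ future directed. For the null vector $\xi=u-\hat\chi$ these equations give
\begin{equation}
8\pi G\,T_{\xi\xi}=h'\,[(n-1)q_{00}+q_{11}-c]+2h''(q_{00}q_{11}-q_{01}^2).\label{Txx}
\end{equation}

On the brane, let $u$ be the comoving velocity, $t$ the cosmic time, and $e$ the normal pointing into the side considered. With $K_{\mu\nu}=\nabla_\mu e_\nu$, the junction condition\cite{davis,gmo,bueno} is
\begin{equation}
8\pi G\,\tilde T^\mu_\nu=\tilde{\mathcal E}^\mu_\nu+\sum_\pm\sum_j j\alpha_j\!\int_0^1\!d\zeta\;
\delta^{\mu\mu_1\cdots\mu_{2j-1}}_{\nu\nu_1\cdots\nu_{2j-1}}K^{\nu_1}_{\mu_1}
\prod_{i=1}^{j-1}\Big(\tfrac12\tilde R^{\nu_{2i}\nu_{2i+1}}_{\mu_{2i}\mu_{2i+1}}-\zeta^2K^{\nu_{2i}}_{\mu_{2i}}K^{\nu_{2i+1}}_{\mu_{2i+1}}\Big).
\end{equation}
Here $\tilde{\mathcal E}$ is the Lovelock tensor of the brane, and $\sum_\pm$ runs over the two sides.

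The spatial eigenvalue of $K^\mu_\nu$ is $K=e(a)/a$, and we write the temporal one as $K+\nu_b$. The sectional curvatures of the brane are $\mathcal H^2=H^2+k/a^2=\Phi+K^2$ and $\mathcal H^2+\Delta$, where $H=\dot a/a$ and $\Delta=\dot H-k/a^2$. The terms in $\nu_b$ combine into $\partial_\zeta[\zeta(\mathcal H^2-\zeta^2K^2)^{j-1}]$, and the Friedmann equations are
\begin{eqnarray}
8\pi G\rho&=&\tfrac12n(n-1)\tilde h(\mathcal H^2)-n\sum_\pm\int_0^Kh'(\mathcal H^2-x^2)\,dx,\label{F1}\\
8\pi G(\rho+p)&=&-(n-1)\tilde h'(\mathcal H^2)\Delta+\sum_\pm\Big[h'\nu_b+2\Delta\int_0^Kh''(\mathcal H^2-x^2)\,dx\Big].\label{F2}
\end{eqnarray}
We do not assume that energy is conserved on the brane. We take the brane to be expanding, with apparent horizon radius $R_A=1/\mathcal H$.

To extend the horizon into the bulk, we treat $u$ as a variable. Put $v=u(a)$ and $w=e(a)$, and let $\mathcal P$ be the three-dimensional space of pairs (base point, $u$) with $v>0$ and $k+v^2>0$. Define $\chi$ on $\mathcal P$ by
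\begin{equation}
C/s=v,\qquad\mbox{that is,}\qquad \xi(R)=0 .\label{marg}
\end{equation}
Each point of $\mathcal P$ then specifies an $(n-1)$-sphere of radius $R$ whose expansion along $\xi$ vanishes. On the brane this sphere is the apparent horizon, and $C=HR_A$.

Let $\theta^0,\theta^1$ be dual to $u,e$. Define the connection form $\omega$ on $\mathcal P$ by $\nabla u=\omega\,e$, and put $q_0=q(u,\cdot)$, $q_1=q(e,\cdot)$. The structure equations and the definition of $q$ give
\begin{eqnarray*}
&&d\theta^0=-\omega\wedge\theta^1,\qquad d\theta^1=-\omega\wedge\theta^0,\qquad d\omega=\mathcal K\,\theta^0\wedge\theta^1,\qquad da=v\theta^0+w\theta^1,\\
&&dv=a\Phi\theta^0-aq_0+w\omega=-d\chi/s^2,\qquad dw=-a\Phi\theta^1-aq_1+v\omega .
\end{eqnarray*}
Introduce
\begin{equation}
P=sw,\qquad \lambda=\theta^0+a\,d\chi,\qquad \nu=\omega-(w/a)\,\theta^0 .
\end{equation}
Using $s^{-2}=k+v^2=a^2\Phi+w^2$, we find $P^2=1-R^2\Phi$ and
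\begin{eqnarray}
&&\lambda+RP\nu=R^2q_0,\qquad dR=C\lambda+P\theta^1,\qquad R\,dC=(1-C^2)(\theta^0-\lambda),\label{s1}\\
&&dP=\frac{CP}{R}\lambda+C\nu-R\Phi\theta^1-Rq_1,\qquad R\,d\Phi=2(Pq_1-Cq_0),\label{s2}\\
&&d\theta^1=-\nu\wedge\theta^0,\qquad d\lambda=-\nu\wedge\theta^1+R^{-1}(C\theta^0+P\theta^1)\wedge\lambda,\label{s3}\\
&&d\nu=(c-q_{11})\,\theta^0\wedge\theta^1+R^{-1}\nu\wedge(P\theta^1-C\theta^0).\label{s4}
\end{eqnarray}

A curve in $\mathcal P$ sweeps out an $n$-dimensional surface in the bulk. Parametrize it by $\ell$ with $\theta^1(\partial_\ell)=1$, and put $\beta=\theta^0(\partial_\ell)$. The vector $\xi$ is normal to the surface exactly when $\lambda(\partial_\ell)=0$. The radial tangent is then the unit vector $e+\beta\xi$, and
\begin{equation}
\nabla_{\partial_\ell}\xi=\nu(\partial_\ell)\,e+\beta\,(v/a)\,\xi .
\end{equation}
The second fundamental form along $\xi$ thus has radial eigenvalue $\nu(\partial_\ell)$, and its other eigenvalues vanish by (\ref{marg}). So the expansion and shear along $\xi$ both vanish exactly when $\lambda=\nu=0$ along the curve. By (\ref{s1}), this is equivalent to
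\begin{equation}
\nu(\partial_\ell)=0,\qquad q_{00}\,\beta+q_{01}=0 .\label{hor}
\end{equation}

We define the \emph{bulk horizon} $\Sigma_t$, on each side, as the solution of (\ref{hor}) that starts on the brane at time $t$. Its induced metric is $d\ell^2+R^2d\Omega^2_{n-1}$, with $\partial_\ell R=P$.

Where $q_{00}\neq0$, Eq.~(\ref{hor}) defines a smooth vector field on $\mathcal P$. So $\Sigma_t$ exists locally, is unique and depends smoothly on $t$. By (\ref{eq2}),
\begin{equation}
nh'q_{00}=8\pi G\,T_{11}+\tfrac12n(n+1)h .
\end{equation}
It therefore suffices that $h'>0$, that the bulk mass function $\mu=a^{n+1}h$ be positive, and that $T_{11}\ge0$. Where $q=0$ we choose $\beta=0$, which gives the surface of Ref.~\refcite{cc}. In what follows, $\Sigma_t$ is any piecewise smooth family of solutions of (\ref{hor}).

\section{First Law of Thermodynamics and Entropy Formula in General Braneworlds}

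For the entropy we take the Jacobson-Myers functional\cite{jm}
\[
\frac1{4G}\int\sum_jj\alpha_j\mathcal L_{j-1}
\]
of the intrinsic metric of $\Sigma_t$, with its Myers term at the brane. We add the same functional, with couplings $\tilde\alpha_j$, of the horizon sphere on the brane.

The sectional curvatures of $\Sigma_t$ are $(1-P^2)/R^2=\Phi$ and $-\partial_\ell P/R$. The integrand is therefore $h'-f_*(\Phi)\,\partial_\ell P/R$, where $f_*$ is the polynomial solving $(n-2)f_*-2xf_*'=2h''(x)$. Define
\begin{equation}
B=R^{n-2}\!\int_0^P\!f_*\Big(\frac{1-x^2}{R^2}\Big)dx,\qquad
\Pi=\frac{\partial B}{\partial R}=2R^{n-3}\!\int_0^P\!h''\Big(\frac{1-x^2}{R^2}\Big)dx,
\end{equation}
and the one-form
\begin{equation}
\sigma=R^{n-1}h'\,\theta^1+\Pi\,dR .
\end{equation}
On $\Sigma_t$, the integrand times $R^{n-1}d\ell$ equals $\sigma-dB$. The Myers term cancels $B$ at the brane. Also $B\to0$ when $R\to0$ with $\Phi$ bounded, because $2j\le n+1$. With $\Omega$ the area of the unit $(n-1)$-sphere, the entropy is
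\begin{equation}
S=\frac{\Omega}{4G}\bigg[(n-1)\int_0^{R_A}\!R^{n-2}\tilde h'(R^{-2})\,dR+\sum_\pm\int_{\Sigma_t}\sigma\bigg].\label{S}
\end{equation}
If $\Sigma_t$ is cut off at an inner end, (\ref{S}) includes the Myers term there as well.

Next we define heat and temperature. The prescription of Ref.~\refcite{ck} on the brane is
\begin{equation}
\delta Q_b=A\,C\,(\rho+p)\,dt,\qquad A=\Omega R^{n-1},\qquad T=\frac1{2\pi R},\label{Qb}
\end{equation}
at $R=R_A$. We use the same prescription at each point of $\Sigma_t$. Let $X=\partial_t$ be the variation vector of the family, and put
\[
N=\theta^0\wedge\theta^1(X,\partial_\ell).
\]
In the base, $N\,dt$ is the proper time from $\Sigma_t$ to $\Sigma_{t+dt}$ along $u$. The heat crossing an element $d\ell$ is then
\begin{equation}
\delta Q=A\,C\,T_{\xi\xi}\,N\,dt\,d\ell .\label{Q}
\end{equation}
Only the stress tensor of matter enters (\ref{Qb}) and (\ref{Q}).

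To relate these quantities, introduce $\tau=R^nCh'\nu$ and $J=\sigma-\tau$. Since $\tau$ vanishes along $\Sigma_t$, we may replace $\sigma$ by $J$ in (\ref{S}). From $R^2d\Phi=-2P\,dP-2R\Phi\,dR$ and (\ref{s1})--(\ref{s3}),
\begin{eqnarray}
d\sigma&=&(n-1)CR^{n-2}h'\lambda\wedge\theta^1-R^{n-1}h'\nu\wedge\theta^0+2CR^{n-3}h''(dP+R\Phi\theta^1)\wedge\lambda\nonumber\\
&=&CR^{n-2}\lambda\wedge[(n-1)h'\theta^1+2h''q_1]-R^{n-1}h'\nu\wedge\theta^0-2C^2R^{n-3}h''\lambda\wedge\nu .
\end{eqnarray}
From (\ref{s1}), (\ref{s2}), (\ref{s4}) and $R^2q_0\wedge\nu=\lambda\wedge\nu$,
\begin{eqnarray}
d\tau&=&R^nCh'(c-q_{11})\,\theta^0\wedge\theta^1-CR^{n-1}P\,\nu\wedge[(n-1)h'\theta^1+2h''q_1]\nonumber\\
&&-R^{n-1}h'\nu\wedge\theta^0+\big\{R^{n-1}h'[(n+1)C^2-1]-2C^2R^{n-3}h''\big\}\lambda\wedge\nu .
\end{eqnarray}
In the difference, the terms containing $(n-1)h'\theta^1+2h''q_1$ combine through $\lambda+RP\nu=R^2q_0$. The coefficient of $\theta^0\wedge\theta^1$ then becomes $R^nC$ times the right side of (\ref{Txx}). Hence
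\begin{equation}
dJ=8\pi G\,R^nC\,T_{\xi\xi}\,\theta^0\wedge\theta^1-R^{n-1}h'\,[(n+1)C^2-1]\,\lambda\wedge\nu .\label{key}
\end{equation}
Both $\lambda$ and $\nu$ vanish on $\partial_\ell$, so the last term vanishes on the tube swept out by $\Sigma_t$. Stokes' theorem gives
\begin{equation}
\frac d{dt}\int_{\Sigma_t}\sigma=8\pi G\int R^nC\,T_{\xi\xi}N\,d\ell+J(X)\big|_{\rm end}-J(X)\big|_{\rm brane}.\label{stokes}
\end{equation}

On the brane we have $\theta^0(X)=1$, $\theta^1(X)=0$, $\nu(X)=\nu_b$, $P=RK$ and $\dot R_A=-R_A^2C\Delta$. Multiplying (\ref{F2}) by $R^nC$ turns it into
\begin{equation}
8\pi G\,R_A^nC(\rho+p)=(n-1)R_A^{n-2}\tilde h'(\mathcal H^2)\,\dot R_A-\sum_\pm J(X)\big|_{\rm brane}.\label{bj}
\end{equation}
Combining (\ref{S}), (\ref{stokes}) and (\ref{bj}), we obtain, \emph{for arbitrary bulk matter and any portion of the bulk horizon attached to the brane,}
\begin{equation}
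dS=\frac{\delta Q_b}{T}+\sum_\pm\int_{\Sigma_t}\frac{\delta Q}{T}+\frac{\Omega}{4G}\sum_\pm J(X)\big|_{\rm end}\,dt .\label{balance}
\end{equation}
The last term is an entropy flux through the inner end. No entropy is produced in the interior.

From now on we take the branch of Ref.~\refcite{zrm}, on which $R$ decreases away from the brane, and write $P=-y$ with $y=\sqrt{1-R^2\Phi}>0$. By (\ref{s1}), $dR=CR^2q_0+P(\theta^1-RC\nu)$. Therefore
\begin{equation}
J=-\mathcal S\,dR+\frac{R^{n+1}Ch'}{y}\,q_0,\qquad
\mathcal S(R,\Phi)=\frac{R^{n-1}h'}{y}+2R^{n-3}\!\int_0^y\!h''\Big(\frac{1-x^2}{R^2}\Big)dx .\label{J}
\end{equation}

We say that $\Sigma_t$ \emph{closes at a tip} if it reaches $R=0$ and, in the coordinates $(t,R)$ near the tip, $\Phi$ and $\partial_t\Phi$ are continuous and bounded while $R^{n+1}Cq_0(\partial_t)\to0$. Cut such a surface at $R=R_0$. By (\ref{J}), the end term tends to zero with $R_0$. The omitted entropy $\int_0^{R_0}\mathcal S\,dR$ has a time derivative that also tends to zero, since $\partial\mathcal S/\partial\Phi=R^{n+1}h'/2y^3$. Thus \emph{a horizon that closes at a tip on each side obeys the Clausius relation}
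\begin{equation}
dS=\frac{\delta Q_b}{T}+\sum_\pm\int_{\Sigma_t}\frac{\delta Q}{T},\label{clausius}
\end{equation}
\emph{with the entropy}
\begin{equation}
S=\frac{\Omega}{4G}\int_0^{R_A}\Big[(n-1)R^{n-2}\tilde h'(R^{-2})+\sum_\pm\mathcal S\big(R,\Phi_\pm(t,R)\big)\Big]dR .\label{S2}
\end{equation}
Here $\Phi_\pm(t,R)$ is the value of $\Phi$ along the bulk horizon.

We make three remarks.

(i) In a region of constant curvature, $q=0$ and $\Phi$ is constant, so the tip conditions hold. Equation (\ref{clausius}) therefore applies whenever $\Sigma_t$ ends at $R=0$ in such a region, whatever matter it crosses on the way. If the whole bulk is empty and of constant curvature, it reads $T\,dS=\delta Q_b$ at every Lovelock order.

(ii) For the model (\ref{model}) with $Z_2$ symmetry, Eq.~(\ref{S2}) becomes
\begin{equation}
S=\frac{\pi R_A^2}{G_4}+\frac{2\pi}{G_5}\int_0^{R_A}\frac{R^2+4\alpha\,(2-R^2\Phi)}{\sqrt{1-R^2\Phi}}\,dR .\label{SGB}
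\end{equation}
For constant $\Phi=\Phi_0$ this is the entropy of Refs.~\refcite{swc,zrm}, now identified as a Jacobson-Myers entropy. In a nontrivial bulk, $\Phi_0$ is replaced by the curvature along $\Sigma_t$ and not by its value at the brane. This dependence on the bulk is absent from the entropy of Ref.~\refcite{wu}.

(iii) On a surface with $\lambda=0$ but $\nu\ne0$, the last term of (\ref{key}) in general survives. It acts as an entropy production proportional to the shear. This is the reason for the choice (\ref{hor}).

\section{Bulk Black Hole and Radiating Brane}

We now show that the horizon can be closed in the two standard nontrivial bulks. Both belong to the Lovelock-Vaidya family\cite{kob,cchk}
\begin{equation}
g_2=-f\,dV^2+2\,dV\,da,\qquad f=k-a^2\Phi,\qquad h(\Phi)=\frac{\mu(V)}{a^{n+1}},
\end{equation}
whose stress tensor is $n\mu_V\,dV^2/16\pi Ga^n$, with $\mu_V=d\mu/dV$. We assume $\mu>0$, $\mu_V\ge0$ and $h'>0$, with the brane in the region $f>0$. Equation (\ref{eq2}) gives
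\begin{equation}
q=-m\,g_2+\frac{\mu_V}{2a^nh'}\,dV^2,\qquad m=\frac{(n+1)h}{2h'}>0 .
\end{equation}
Put $U=u(V)=-e(V)$, $\Gamma=\mu_V/[(n+1)\mu]$ and $E=\Gamma aU^2$. Then
\begin{equation}
q_{00}=m(1+E),\qquad q_{01}=-mE,\qquad q_{11}=m(E-1),\qquad\beta=\frac E{1+E}.\label{qv}
\end{equation}
A subscript $b$ denotes a value at the brane.

First let $\mu$ be constant, with a black hole horizon at $a=a_h<a_b$, for any $k$. Then $\beta=0$, so $\chi$ and $v=\dot a_b$ are constant along $\Sigma_t$, and
\[
\partial_\ell a=-W,\qquad W=\sqrt{v^2+f}.
\]
The surface reaches the past horizon of the black hole at finite $\ell$. There $R=R_h=a_hs$, $\Phi=k/a_h^2$ and $y=C$.

We close the surface with the ball that this sphere bounds in the cross-section of the black hole horizon. The ball has no expansion or shear along the horizon generators. It has $\partial_\ell R=-C$ and curvature $k/a_h^2$, so the joined intrinsic metric is $C^1$ and there is no corner term. The entropy is again (\ref{S2}), with
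\begin{equation}
\Phi=\frac k{a_h^2}\quad(R\le R_h),\qquad h(\Phi)=\frac{\mu s^{n+1}}{R^{n+1}}\quad(R_h\le R\le R_A).
\end{equation}
The ball contributes its share of the black hole entropy.

The time derivative of the ball's term is $\mathcal S\dot R_h$, which cancels the first term of (\ref{J}) at the end. The second term equals $\frac12(n+1)\mu s^{n+1}N_h$, where $N_h$ is the value of $N$ at $a_h$. Equation (\ref{balance}) becomes
\begin{equation}
dS=\frac{\delta Q_b}T+\sum_\pm\frac{\delta Q_h}{T},\qquad
\delta Q_h=A\,C\Big(\varrho+\frac\varrho n\Big)N_h\,dt,\qquad \varrho=\frac{n\mu}{16\pi G\,a_h^n\,v},\label{bh}
\end{equation}
with $A$ and $T$ evaluated at $R_h$ in the second term.

Here $n\mu/16\pi Ga_h^n$ is the mass of the black hole per unit horizon area, and $v$ is the redshift factor of $u$ there. So $\delta Q_h$ is the heat (\ref{Q}) of a layer of radiation that carries the mass of the black hole. This agrees with the holographic interpretation of dark radiation.\cite{sv}

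The lapse can be given explicitly. By (\ref{s3}), $\theta^1(\partial_t)=0$ at fixed $\ell$, so $\partial_ta=vN$. Differentiating $\ell=\int_a^{a_b}da/W$ gives
\begin{equation}
N_h=\dot a_b\bigg(\frac1{W_b}-\ddot a_b\int_{a_h}^{a_b}\frac{da}{W^3}\bigg).\label{Nh}
\end{equation}

Next consider a flat brane that radiates into an initially empty bulk. We assume $k=0$, $h(\Phi_0)=0$ for some $\Phi_0<0$, $h'>0$ on $[\Phi_0,0]$, and $\Phi_0<\Phi_b<0$. We also assume that $\mu$ is smooth on $(V_0,V_b]$, that $\mu\to0$ as $V\to V_0$, and that $\Gamma\ge\gamma>0$ on this interval. An example is any positive power of $V-V_0$.

Now $v=a/R$ and $w=-ay/R$. The relation $\nabla V\cdot\nabla a=1$ gives
\[
U=-\frac1{v+w}=\frac{1+y}{aR|\Phi|}.
\]
Along $\Sigma_t$ we have $q_1(\partial_\ell)=-m/(1+E)$, $\partial_\ell a=\beta v+w$ and $\partial_\ell V=-(1-\beta)U<0$. Taking $R$ as the parameter and using (\ref{s2}),
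\begin{equation}
\frac{d\Phi}{dR}=-\frac{2maR\Phi^2}{D},\qquad
\frac{d\ln a}{dR}=\frac Ry\bigg(\frac{a\Phi^2}D+\frac{|\Phi|}{1+y}\bigg),\label{ode}
\end{equation}
where $D=aR^2\Phi^2+\Gamma(1+y)^2$. The value of $V$ is fixed by $\mu(V)=a^{n+1}h(\Phi)$.

As $R$ decreases from $R_A$, both $a$ and $V$ decrease and $\Phi$ increases. While $\Phi<0$ we have $y\ge1$, $D\ge4\gamma$ and $m\le m_{\max}=\max_{[\Phi_0,0]}m$. Hence
\begin{equation}
\Big|\frac{d(1/\Phi)}{dR}\Big|\le\frac{m_{\max}a_bR}{2\gamma},\qquad
\Big|\frac{d\ln a}{dR}\Big|\le R\Big(\frac{a_b\Phi_0^2}{4\gamma}+\frac{|\Phi_0|}2\Big).
\end{equation}
So $|\Phi|$ and $a$ stay bounded away from zero. The same holds for $\mu\ge a^{n+1}h(\Phi_b)$, and therefore $V$ stays in a compact part of $(V_0,V_b]$.

The right sides of (\ref{ode}) are smooth at $R=0$. The solution thus extends to $R=0$ and is smooth in $(t,R)$ there. The components $U$ and $v$ of $u$ are $O(1/R)$, so $q_0(\partial_t)=O(1/R)$ and the tip conditions hold. \emph{The horizon of the radiating brane closes at a tip and obeys (\ref{clausius})}, with $T_{\xi\xi}=n\mu_VU^2/16\pi Ga^n$. This is an exact Clausius relation in a model where energy is not conserved on the brane.

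\section{Masslike Function and Second Law in General Braneworlds}

On the horizon, the masslike function of Ref.~\refcite{zrm}, with its free functions set to zero, is
\[
\tilde M=V_A\mathcal H^2\,\frac{\partial\rho}{\partial\mathcal H^2},\qquad V_A=\frac{\Omega R_A^n}{n}.
\]
We extend it to any bulk by taking the derivative at fixed $\Phi_\pm$. Equation (\ref{F1}) gives
\begin{equation}
\tilde M=\frac{\Omega}{16\pi G}\Big[(n-1)R_A^{n-2}\tilde h'(\mathcal H^2)+\sum_\pm\mathcal S(R_A,\Phi_\pm)\Big].\label{M}
\end{equation}
Comparison with (\ref{S2}) shows that $4\pi\tilde M$ is the entropy per unit areal radius at the brane. In general it differs from the energy $\rho V_A$ that obeys the unified first law.\cite{cc} For example, for a $Z_2$ brane in a flat Einstein bulk without induced gravity, $\rho\propto\mathcal H$ and $\tilde M=\rho V_A/2$.

The sign of $\tilde M$ controls the growth of the horizon. Inserting (\ref{J}) into (\ref{bj}) gives
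\begin{equation}
4\pi\tilde M\dot R_A=2\pi\Omega R_A^nC(\rho+p)+\frac{\Omega}{4G}\sum_\pm\frac{R_A^{n+1}Ch'q_{00}}{y}.\label{grow}
\end{equation}
If $\tilde M>0$, $\rho+p\ge0$ and $h'q_{00}\ge0$, then $\dot R_A\ge0$.

To obtain a second law from (\ref{clausius}) or (\ref{bh}), we still need $N\ge0$. This is not automatic, because neighbouring surfaces could cross in the base. We show that they do not, provided $\dot R_A\ge0$ and
\begin{equation}
\Phi<0,\qquad q_{00}>0,\qquad q_{00}q_{11}\le q_{01}^2,\qquad q_{11}-c\le q_{00}\label{cond}
\end{equation}
hold along $\Sigma_t$. With $\hat q=q_1(\partial_\ell)=(q_{00}q_{11}-q_{01}^2)/q_{00}$ and $\eta=(q_{11}-c)/q_{00}$, these conditions give $y>1$, $\hat q\le0$ and $\eta\le1$.

Put $b=\lambda(X)$, $z=\nu(X)$ and $Y=R^2q_{00}N$. Since $q_0(X)=q_{00}N$, Eq.~(\ref{s1}) gives $Y=b-Ryz$. Any one-form $\varphi$ that vanishes on $\partial_\ell$ satisfies $\partial_\ell[\varphi(X)]=d\varphi(\partial_\ell,X)$. So (\ref{s2})--(\ref{s4}) give
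\begin{equation}
\partial_\ell b=z+\frac{\beta C-y}Rb,\qquad
\partial_\ell z=\frac{\eta Y}{R^2}+\frac{\beta C+y}Rz,\qquad
\partial_\ell y=\frac{1-y^2}R+R\hat q .
\end{equation}
Use $\partial_\ell R=-y$, and change variables from $(b,z)$ to $Y$ and $Z=Y+(y-1)b$. The result is
\begin{eqnarray}
\partial_\ell Y&=&\Big[\frac{\beta C-y-y\eta}R+\frac{R\hat q}{y-1}\Big]Y+\frac{-R\hat q}{y(y-1)}\,Z,\\
\partial_\ell Z&=&\frac{y(1-\eta)}R\,Y+\Big[\frac{\beta C-2y-1+1/y}R+\frac{R\hat q}y\Big]Z .
\end{eqnarray}
Both off-diagonal coefficients are nonnegative.

At the brane $N=1$ and $b=\dot R_A/C\ge0$, so $Y$ and $Z$ start positive. Multiply each of them by the integrating factor that removes its diagonal coefficient. The two products are nondecreasing as long as both are positive, so neither can reach zero. Hence $N>0$.

We conclude that \emph{if $\Sigma_t$ closes at a tip, $\tilde M>0$, $h'>0$, conditions (\ref{cond}) hold, and the null energy condition holds on the brane and in the bulk, then $\dot S\ge0$.} The same conclusion holds for the surface capped on a black hole, since $N_h\ge0$ follows by continuity.

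For the solutions of Section 4, Eq.~(\ref{qv}) gives $q_{00}>0$ and $q_{00}q_{11}-q_{01}^2=-m^2$. Equation (\ref{Txx}), with $8\pi G\,T_{\xi\xi}=nh'mE$, gives
\begin{equation}
q_{00}-(q_{11}-c)=m\Big[n-\frac{(n+1)hh''}{h'^2}\Big].
\end{equation}
We also have $\Phi<0$ outside a black hole with $k\le0$, and along the whole horizon of the radiating brane. In these cases (\ref{cond}) reduces to a single inequality,
\begin{equation}
(n+1)\,hh''\le n\,h'^2 .\label{one}
\end{equation}
We note the following special cases.

(i) In the RS and warped Dvali-Gabadadze-Porrati braneworlds, $h''=0$ and $\tilde M>0$, so both hypotheses hold.

(ii) In the model (\ref{model}), take $\alpha\ge0$, $G_4>0$ and $1+4\alpha\Lambda/3>0$, on the branch $h'>0$. Then
\[
3h'^2=3(1+4\alpha\Lambda/3)+24\alpha h>16\alpha h=4hh'',
\]
which is (\ref{one}). Also $\mathcal S=(R^2h'+8\alpha y^2)/y>0$, so $\tilde M>0$. \emph{The entropy (\ref{SGB}) therefore never decreases when $\rho+p\ge0$.} This holds for a flat or open universe outside a bulk black hole of any positive mass, and for the radiating brane.

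(iii) Outside a bulk black hole, Eq.~(\ref{Nh}) gives $N_h>0$ whenever $\ddot a_b\le0$. A decelerating universe with $\rho+p\ge0$ thus obeys the second law for every $k$, without (\ref{one}).

\section{Conclusion and Discussions}

The apparent horizon of an FRW brane extends into the bulk as a marginally trapped surface without shear. The Jacobson-Myers entropy of this surface obeys the exact balance law (\ref{balance}) at every Lovelock order and for any bulk matter with the FRW symmetry. For a closed surface this is a Clausius relation. The entropy formula of Refs.~\refcite{swc,zrm} is its constant-curvature case, and their restriction to an empty bulk without a black hole is removed. The entropy production found in Ref.~\refcite{wu} is not needed once the entropy and heat are counted along the whole surface.

The results have three limitations. First, the temperature $1/2\pi R$ is the prescription of Ref.~\refcite{ck} applied locally, and we have not derived it from quantum field theory. Second, we proved closure only for the cases in Sections 3 and 4. In other bulks the surface may fail to close, and the end flux in (\ref{balance}) must then be kept. Third, the second law concerns the horizon entropy alone, and our conditions for it are only sufficient. In particular, an accelerating closed universe with a bulk black hole is not covered. It would be interesting to settle that case, and to find general conditions under which the horizon closes in a bulk with a scalar field.

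\end{document}
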